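\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cV{{\mathcal V}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\title[Real invariant lines of polynomial vector fields]{Pencils of real invariant lines of planar polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real planar polynomial vector field of degree $n$ with finitely many
invariant lines has at most $3n-1$ of them. We show that the correct
asymptotic value is $2n$ when these lines have a bounded number of points of
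large multiplicity, in arbitrary position. We also show that the conjectured
exact maximum, $2n+1$ or $2n+2$ according to the parity of $n$, is exceeded in
infinitely many degrees. The upper bound comes from a theorem of Dirac type,
which also gives the sharp constants $1/4$ and $1/8$ for the numbers of
regions and vertices of such arrangements. The asymptotic problem with no
assumption on the multiplicities is left open.
\end{abstract}

\maketitle

\section{Preface}

The subject of this paper is the number of real lines which can be invariant
under a real polynomial vector field $v=A\partial_x+B\partial_y$ of degree
$n=\max(\deg A,\deg B)\ge 2$. The line $\ell=0$ is invariant if $\ell$ divides
$v(\ell)$. We consider only fields having finitely many real invariant lines,
and denote by $\alpha(n)$ the largest number of such lines in degree $n$.

A conjecture from the 1980's predicted that $\alpha(n)=2n+1$ for even $n$ and
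$\alpha(n)=2n+2$ for odd $n$. It holds for $n\le 4$. Art\'es, Gr\"unbaum and
Llibre \cite{AGL} disproved it for $5\le n\le 20$ and showed that
\begin{equation}\label{classical}
2n+1\le \alpha(n)\le 3n-1 .
\end{equation}
This leaves two questions: whether the conjecture becomes true for large $n$,
and whether at least $\alpha(n)=(2+o(1))n$. We answer the first one
negatively. We do not settle the second one in general, but we answer it
positively for the following classes of fields.

\begin{dfn}\label{typedef}
A finite set of lines in $\RR\PP^2$ has \emph{type $(k,m)$} if at most $k$
points of $\RR\PP^2$ lie on more than $m$ of its lines. We denote by
$\alpha_{k,m}(n)$ the largest number of invariant lines of a field of degree
$n$ whose invariant lines form a set of type $(k,m)$.
\end{dfn}

Parallel lines are regarded as meeting at infinity. A union of $k$ pencils of
lines has type $(k,k)$. Sets of tangents to a curve of bounded class have
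bounded type, and so do the arrangements associated with regular polygons.

\begin{theorem}\label{main}
For all $k\ge 2$ and $m\ge 4$ one has
$$\lim_{n\to\infty}\frac{\alpha_{k,m}(n)}{n}=2 .$$
Moreover, there is an absolute constant $C$ such that, if each invariant line
of a field of degree $n$ passes through one of $k$ given points of
$\RR\PP^2$, then there are at most $2n+Ck^3n^{17/18}$ invariant lines.
\end{theorem}

The theorem is specific to real lines. Over $\CC$ the field
$(x^n-x)\partial_x+(y^n-y)\partial_y$ has $3n-1$ invariant lines, and they
belong to three pencils. So no argument which is also valid over $\CC$, such
as the one giving the upper bound in \eqref{classical}, can prove it. The
first question is answered by the next statement.

\begin{theorem}\label{lower}
For $n\ge 7$ one has $\alpha(n)\ge 2n+4$ if $n\equiv 1\pmod 6$, and
$\alpha(n)\ge 2n+3$ if $n\equiv 2 \pmod 6$.
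\end{theorem}

The line configurations in Theorem \ref{lower} are triangular grids together
with three axes of symmetry, of the kind used by Felsner in connection with
Dirac's problem (cf.\ \cite[\S 7.3]{BMP}). The fields are given by discrete
integrals as in \cite{SY}.

Theorem \ref{main} rests on a statement about point sets in the dual plane.
For a finite set $P$ and $x\in P$, let $t(x)$ be the number of lines joining
$x$ to the other points of $P$. Dirac's conjecture (cf.\ \cite{Di,BMP}) asserts
that $\max t(x)\ge |P|/2-O(1)$ when $P$ is real and not collinear. The bound
$|P|/3$ was proved in \cite{Ha}.

\begin{theorem}\label{dirac}
Let $L_1,\dots,L_k$ be distinct lines in $\RR\PP^2$, and let $P$ be a set of
$N$ points such that every other line contains at most $m$ of them. If
$\eps>0$ and $N\ge N_0(k,m,\eps)$, then one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item\label{alt1} $t(x)\ge (\frac12-\eps)N$ for some $x\in P$;
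\item\label{alt2} there is a point $O$ such that the lines $L_i$ through $O$
contain at least $(1-\eps)N$ points of $P$.
\end{enumerate}
If $P\subset\bigcup L_i$, this is true for every $N$ with
$\eps=C'k^3N^{-1/18}$, where $C'$ is an absolute constant.
\end{theorem}

Thus, for such sets, the asymptotic form of Dirac's conjecture is reduced to
sets lying on concurrent lines. For invariant lines that remaining case is
governed by the ramification argument of Abe \cite{Ab}. The same two
ingredients give the following.

\begin{cor}\label{regions}
Fix $k$ and $m$. An arrangement of $N$ lines of type $(k,m)$ in $\RR\PP^2$,
with no point on more than $N/2$ lines, has at least $(\frac14-o(1))N^2$
regions and at least $(\frac18-o(1))N^2$ vertices. For $k\ge1$ and $m\ge 3$
both constants are best possible.
\end{cor}

For comparison, Langer's inequality gives $N^2/9$ vertices with no assumption
on the type (cf.\ \cite{Ze}).

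The idea of the proof of Theorem \ref{dirac} is that two further lines define
a group law on $L_i$, and that very few points of $P\cap L_i$ can take part in
many collinear triples for two different laws. This is shown by the convexity
argument of \cite{ENR}. Each remaining point then carries at most one law, and
a suitable choice of points, extremal ones in the multiplicative case,
gives \eqref{alt1} or \eqref{alt2}. Points outside $\bigcup L_i$ are handled
with results of \cite{El}, \cite{RSZ} and the recent preprint \cite{CT}. The
second assertions of Theorems \ref{main} and \ref{dirac}, as well as Theorem
\ref{lower}, do not depend on these three papers. A related restriction, to
boundedly many pencils and curves, is used in \cite{Bh} for a different
extremal problem.

Theorems \ref{main} and \ref{dirac} and Corollary \ref{regions} are proved in
section \ref{proofs}. Section \ref{examples} contains the proof of Theorem
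\ref{lower} and the examples showing sharpness.

\section{Summary of notation}\label{notation}

$N$ is the number of lines of an arrangement, or the number of points of the
dual set $P$.

\bigskip $t(x)$ is the number of lines joining $x\in P$ to the other points of
$P$. Dually, it is the number of vertices on a line of the arrangement.

\bigskip $b(P)=\sum(|\ell\cap P|-1)$, where the sum is over the lines $\ell$
containing at least two points of $P$. One has
$b(P)=b(P\setminus\{x\})+t(x)$. The dual arrangement has $1+b(P)$ regions.

\bigskip $M_i(j,l)=\{L_i\cap L_j,\ L_i\cap L_l\}$ for distinct $i,j,l$. This
subset of $L_i$ has one element if the three lines are concurrent and two
elements otherwise.

\section{Proof of the main theorem}\label{proofs}

We begin with sets $P\subset\bigcup L_i$, $|P|\le N$, containing no
intersection point of two of the lines $L_i$. For $x\in P$ we write $L(x)$ for
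the unique line $L_i$ through $x$. A \emph{triple} will mean three collinear
points of $P$ lying on three different lines $L_i$. A point $x\in P\cap L_i$ is
\emph{heavy} for $\{j,l\}$ if it belongs to at least $N^{8/9}$ triples whose
other points are on $L_j$ and $L_l$.

\begin{lemma}\label{twolaws}
If $M_i(j,l)\ne M_i(j',l')$, then the number of points of $P\cap L_i$ which
are heavy for both $\{j,l\}$ and $\{j',l'\}$ is $O(N^{8/9})$, with an absolute
implied constant.
\end{lemma}

\begin{proof}
There are real functions $\phi,\psi,\chi$ on $L_i,L_j,L_l$, defined outside
the mutual intersections of these lines and at most two-to-one, such that
$$\phi(x)+\psi(y)=\chi(z)$$
whenever $x\in L_i$, $y\in L_j$, $z\in L_l$ are collinear. For concurrent
lines these are affine coordinates having the common point at infinity. For a
triangle they are, by Menelaus' theorem, the functions $\log|w|$ for suitable
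coordinates $w$ taking the values $0,\infty$ at the vertices. In both cases
$d\phi$ is a rational $1$-form on $L_i$ with no zeros, whose set of poles is
$M_i(j,l)$.

Let $\phi',\psi',\chi'$ be the functions attached to $\{j',l'\}$. By
assumption $d\phi'/d\phi$ is a non-constant rational function, and its degree
is at most $2$. Cut $L_i$ at the poles of the two forms and at the real
critical points of this function. We get at most six open arcs, and
$(\phi,\phi')$ maps each of them bijectively onto the graph $\Gamma$ of a
strictly convex or strictly concave function.

Let $X$ be the set of points on one of these arcs which are heavy for both
pairs. Consider the points $(\chi(z),\chi'(z'))$ and the translates
$\Gamma+(\psi(y),\psi'(y'))$, where $y,y',z,z'$ run over the points of $P$ on
the respective lines. There are at most $N^2$ points and at most $N^2$
translates. Each $x\in X$ gives at least $(N^{8/9}/2)^2$ incidences between
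them, and an incidence determines $x$. Two different translates of $\Gamma$
have at most one common point. By the Szemer\'edi--Trotter theorem in the form
given in \cite{Sz}, $a$ points and $b$ simple arcs with this property have
$O((ab)^{2/3}+a+b)$ incidences. Therefore $|X|N^{16/9}=O(N^{8/3})$.
\end{proof}

The next statement is the second assertion of Theorem \ref{dirac}.

\begin{prop}\label{keyprop}
Let $P\subset\bigcup_{i=1}^k L_i$ have $N$ points. Then either
$\max t(x)\ge N/2-O(k^3N^{17/18})$, or all but $O(k^3N^{17/18})$ points of $P$
lie on lines $L_i$ through one point.
\end{prop}

\begin{proof}
We may assume that $k\le N^{1/54}$, since otherwise there is nothing to prove.
Delete the fewer than $k^2$ points of $P$ lying on two of the lines. From now
on, heaviness refers to the resulting set. Next delete each point
$x\in L_i$ which is heavy for two pairs with different sets $M_i$. By Lemma
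\ref{twolaws} there are $O(k^5N^{8/9})$ such points. If a remaining point
$x\in L_i$ is heavy for some $\{j,l\}$, then $M_i(j,l)$ depends only on $x$.
We call it the \emph{label} of $x$.

A triple of remaining points is \emph{good} if each of its points is heavy for
the pair of lines containing the other two. A good triple is of one of two
kinds:
\begin{itemize}
\item its three lines pass through a point $O$, and its three labels are
$\{O\}$;
\item its three lines form a triangle $UVW$, and its labels are $\{U,V\}$,
$\{U,W\}$, $\{V,W\}$.
\end{itemize}
At most $k^2N^{17/9}$ triples are not good. Put $E=kN^{17/18}$ and delete the
points lying in more than $E$ of them; there are at most $3E$ such points. Let
$Q$ be the set which is left and $q=|Q|$. Then $q\ge N-O(k^3N^{17/18})$.

If $Q$ lies on concurrent lines $L_i$, in particular if it lies on one or two
of them, we are done. Assume that this is not the case, and let
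$\tau=\max_{x\in P}t(x)$. It is enough to show that
\begin{equation}\label{goal}
2\tau\ge q-k^2-2E .
\end{equation}

Two remarks will be used. First, $|Q\cap L_i|\le\tau$ for all $i$, as one sees
by joining $Q\cap L_i$ to a point of $Q$ outside $L_i$. Secondly, let $x\in Q$
and $S\subset Q\setminus L(x)$, and suppose that no two points of $S$ form a
good triple with $x$. Then
\begin{equation}\label{separated}
t(x)\ge |S|-E .
\end{equation}
Indeed, two points of $S$ collinear with $x$ lie on different lines $L_j$, so
they form with $x$ a triple which is not good. There are at most $E$ such
triples, and we discard one point of $S$ from each of them.

\smallskip\noindent\emph{Case 1: some $x\in Q$ has a label $\{O\}$ with one
element.} Choose $x'\in Q$ with $O\notin L(x')$. Let $S'$ be the union of
$Q\cap L(x)$ and the set of points of $Q$ with label $\{O\}$, and let
$S=Q\setminus S'$. All points of a good triple containing $x$ have the label
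$\{O\}$, so \eqref{separated} applies to $x$ and $S$.

It also applies to $x'$ and $S'$. The points of $S'$ are on lines $L_i$
through $O$, hence not on $L(x')$. A good triple containing a point with label
$\{O\}$ lies on lines through $O$, so it does not contain $x'$. Finally, two
points of $L(x)$ belong to no triple. Adding the two inequalities we obtain
$t(x)+t(x')\ge q-2E$, which gives \eqref{goal}.

\smallskip\noindent\emph{Case 2: $Q$ contains no good triple.} For any
$x\in Q$, \eqref{separated} gives
$$\tau\ge q-|Q\cap L(x)|-E\ge q-\tau-E .$$

\smallskip\noindent\emph{Case 3: $Q$ contains a good triple, and all labels
have two elements.} Let $U$ be a vertex of the triangle of a good triple in
$Q$. Let $\cV$ be the set of points $V$ such that $\{U,V\}$ is the label of a
point of $Q$, and put $s=|\cV|\le k^2$. The lines $UV$, $V\in\cV$, are among
the $L_i$; say they are $L_1,\dots,L_h$. Then $s\ge h\ge 2$. Put
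$s_j=|\cV\cap L_j|\ge 1$ and $p_j=|Q\cap L_j|$ for $j\le h$.

Choose vectors $u$ and $v$ in $\RR^3$ representing $U$ and $V\in\cV$. The
points of $Q$ with label $\{U,V\}$ have the form $[u+zv]$ with
$z\in\RR\setminus\{0\}$. Rescale each $v$ so that $|z|\le 1$ for all of them
and so that $x_V=[u+v]$ is one of them.

A good triple in $Q$ containing $x_V$ lies on a triangle $UVW$. Its point on
$UW$ has the label $\{U,W\}$. Hence $W\in\cV$, and this point is $[u+zw]$ with
$|z|\le 1$. Its point on $VW$ has the label $\{V,W\}$ and equals
\begin{equation}\label{third}
[v-zw],\qquad |z|\le 1 .
\end{equation}
Let $D_V$ be the set of the points \eqref{third} coming from all good triples
in $Q$ containing $x_V$. By \eqref{separated},
\begin{equation}\label{eachV}
\tau\ge q-|Q\cap L(x_V)|-|D_V|-E .
\end{equation}

Suppose that a point lies in $D_V\cap D_W$ with $V\ne W$. Its label is then
$\{V,W\}$, and it equals both $[v-zw]$ and $[w-z'v]$ with $|z|,|z'|\le 1$. So
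$zz'=1$, and since $z$ is real, $z=\pm1$. Thus $|D_V\cap D_W|\le 2$. Moreover,
the points of the sets $D_V$ lie on lines $L_i$ which do not pass through $U$.
It follows that
$$\sum_{V\in\cV}|D_V|\le q-\sum_{j=1}^hp_j+s(s-1).$$
We now sum \eqref{eachV} over $\cV$, using $p_j\le\tau$ and
$\sum(s_j-1)=s-h\le s-2$:
$$
\begin{aligned}
s\tau&\ge (s-1)q-\sum_{j=1}^h(s_j-1)p_j-s(s-1)-sE\\
&\ge (s-1)q-(s-2)\tau-s(s-1)-sE .
\end{aligned}
$$
Dividing by $s-1$ and using $s\le 2(s-1)$, we get $2\tau\ge q-s-2E$. This
proves \eqref{goal}.
\end{proof}

For the points outside $\bigcup L_i$ we need three known results.

\smallskip\noindent (A) (Elekes \cite{El}.) For every $c>0$ there is $c'>0$
with the following property. Let $X,Y\subset\RR$ have at most $N$ elements,
with $N$ large. Among any $cN$ lines each containing at least $cN$ points of
$X\times Y$, there are $c'N$ which are concurrent or parallel.

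\smallskip\noindent (B) (\cite{CT}.) For every $m$ and $c>0$ there is $c'>0$
with the following property. Consider a set of at most $N$ points of the real
plane, with $N$ large, having at most $m$ points on any line. Among any $cN^2$
of its collinear triples lying on distinct lines, there are $c'N^2$ which are
contained in one irreducible cubic.

\smallskip\noindent (C) (Raz, Sharir and de Zeeuw \cite[\S 6]{RSZ}.) Let
$C_1,C_2,C_3$ be irreducible plane curves of bounded degree, not necessarily
distinct, whose union is neither a line nor a cubic. If $S_i\subset C_i$ have
at most $N$ points, then $S_1\times S_2\times S_3$ contains $O(N^{11/6})$
collinear triples of distinct points.

\begin{lemma}\label{fourrich}
Fix $k$ and $m$. Let $P$ be as in Theorem \ref{dirac}, and let
$P_0=P\setminus\bigcup L_i$. The number of lines which meet $P_0$ and contain
at least four points of $P$ is $o(N^2)$, uniformly in $P$.
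\end{lemma}

\begin{proof}
Such a line is not one of the $L_i$. It contains either two points of
$P\setminus P_0$ or three points of $P_0$. Note that every line contains at
most $m$ points of $P_0$.

Suppose that for some $c>0$ and arbitrarily large $N$ there are $cN^2$ lines
of the first kind. After decreasing $c$, we may assume that they meet $P$ on
two fixed lines $L_i,L_j$, away from $L_i\cap L_j$. Pass to the dual plane,
and choose coordinates in which these points of $L_i$ and $L_j$ become
vertical and horizontal lines. They define a grid $X\times Y$. The points of
$P_0$ become lines which are neither vertical nor horizontal, and which have
at least $cN^2$ incidences with the grid. Each of these lines has at most $N$
incidences, so at least $cN/2$ of them have at least $cN/2$. By (A), more than
$m$ of them pass through one point of the projective plane when $N$ is large.
This is a contradiction.

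Suppose now that there are $cN^2$ lines of the second kind, and choose three
points of $P_0$ on each. By (B), for $c_1N^2$ of these lines the three points
lie on one irreducible cubic $\Gamma$, where $c_1>0$ is independent of $N$.
Each of these lines contains a fourth point of $P$, which is not on $\Gamma$ by
B\'ezout's theorem. By (C), applied to $\Gamma,\Gamma,L_i$, the fourth point is
on $\bigcup L_i$ for only $O(kN^{11/6})$ lines. On each of the other lines,
take the fourth point together with two of the first three. By (B) again,
$c_2N^2$ of these new triples lie on an irreducible cubic $\Gamma'$, with
$c_2>0$ independent of $N$. Then $\Gamma'\ne\Gamma$, whereas
$\Gamma\cap\Gamma'$ contains $c_2N^2$ different pairs of points. For large $N$
this contradicts B\'ezout's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirac}]
The second assertion is Proposition \ref{keyprop}. If $|P_0|\le\eps N/2$, the
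first assertion follows by applying that proposition to $P\setminus P_0$.

Assume that $|P_0|>\eps N/2$. Each line counted in Lemma \ref{fourrich} has at
most $m$ points of $P$. By averaging, some $x\in P_0$ lies on only $o(N)$ of
these lines. Every other line through $x$ contains at most two further points
of $P$. Hence $N-1\le 2t(x)+o(N)$, and \eqref{alt1} holds for large $N$.
\end{proof}

We now turn to vector fields. The following lemma is a form of Abe's bound on
the exponents of a multiarrangement of rank two \cite{Ab}. We include the
short proof.

\begin{lemma}\label{abe}
Let $v$ have degree $n$ and finitely many real invariant lines. Let $\ell_0$
be a line of $\RR\PP^2$. If $N'$ invariant lines, different from $\ell_0$,
meet $\ell_0$ in at most $k\ge1$ points, then $N'\le 2n+k$. If $\ell_0$ is the
line at infinity, then $N'\le 2n+k-2$.
\end{lemma}

\begin{proof}
Homogenize $v$ to a field $\theta$ of degree $n$ on $\RR^3$, and let $R$ be
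the Euler field. The field $\theta-\theta(\ell_0)R$ restricts to a polynomial
field $w$ of degree $e\le n+1$ on the chart $\{\ell_0=1\}$. Apart from the two
lines at infinity, $v$ and $w$ have the same invariant lines. If $\ell_0$ is
the original line at infinity, then $w=v$. So it suffices to prove
$N'\le 2e+k-2$.

In the new chart our lines have equations $a_i=\mathrm{const}$, for at most
$k$ pairwise non-proportional linear forms $a_i$. Let $m_i\ge1$ be the number
of lines for $a_i$. One has $w(a)\ne0$ for every non-zero real linear form
$a$, since there are finitely many invariant lines. In particular $e\ge1$. The
polynomial $w(a_i)$ has $m_i$ distinct factors $a_i-c$. Hence $a_i^{m_i}$
divides $w_e(a_i)$, where $w_e$ is the homogeneous part of degree $e$ of $w$.

Let $J$ be the Jacobian determinant of the two components of $w_e$. It has
degree $2e-2$ and is divisible by $\prod a_i^{m_i-1}$. If $J\ne0$, we get
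$N'\le 2e-2+k$.

If $J=0$, then $w_e=gu$ for a form $g\neq 0$ of degree $e$ and a constant
vector $u\ne 0$. The numbers $m_i$ with $a_i(u)\ne0$ add up to at most $e$,
because $a_i^{m_i}$ divides $g$. There is at most one $i$ with $a_i(u)=0$, and
for it $m_i\le\deg w(a_i)\le e-1$. So $N'\le 2e-1\le 2e+k-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bound $\alpha_{k,m}(n)\ge 2n+1$ is given by Example \ref{product} below.
For the upper bounds, let $v$ have degree $n$ and $N$ invariant lines. By
\eqref{classical}, $N<3n$.

Write $v=gv'$, where $v'$ has coprime components and degree $n'=n-\deg g$. Let
$N'$ be the number of invariant lines of $v'$. They form a subset of the
invariant lines of $v$, and the remaining ones divide $g$. Therefore
\begin{equation}\label{reduction}
N-2n\le N'-2n' .
\end{equation}

Let $P$ be the set dual to the invariant lines of $v'$. Let $L_1,\dots,L_k$ be
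dual to $k$ points which include all points of multiplicity greater than $m$.
The field $v'$ vanishes at every affine point where two invariant lines cross,
and it does not vanish identically on any line. So it has at most $n'$ zeros
on each line. Allowing for the point at infinity, we get $t(x)\le n'+1$ for
all $x\in P$.

Fix $\eps>0$ and suppose that $N'\ge N_0(k,m,\eps)$. In case \eqref{alt1} of
Theorem \ref{dirac} we obtain $(\frac12-\eps)N'\le n'+1$. In case
\eqref{alt2}, let $\ell_0$ be the line dual to $O$. At least $(1-\eps)N'-1$
invariant lines of $v'$ are different from $\ell_0$ and meet it in one of $k$
points. By Lemma \ref{abe}, $(1-\eps)N'-1\le 2n'+k$. In both cases
\begin{equation}\label{final}
N'-2n'\le 2\eps N'+k+2 .
\end{equation}
With \eqref{reduction}, this gives $N\le 2n+6\eps n+k+2+N_0(k,m,\eps)$ for all
values of $N'$, which proves the first assertion.

Under the hypothesis of the second assertion, take for the $L_i$ the lines
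dual to the given points. Then \eqref{final} holds for every $N'\ge1$ with
$\eps=C'k^3N'^{-1/18}$, and the result follows from \eqref{reduction} and
$N'<3n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{regions}]
We shall use two lower bounds for $b$. First, if a line contains exactly $p$
of the $j$ points of a set $S$, then adding the other points one at a time
gives
\begin{equation}\label{bigline}
b(S)\ge p(j-p).
\end{equation}
Secondly, suppose that the $j$ points of $S$ occupy $h$ lines through a point
$O\notin S$, with at most $j/2$ points on each. Then
\begin{equation}\label{AY}
b(S)\ge \frac{j^2-(h-2)^2}{4}.
\end{equation}
To see this, regard $S$ as an affine arrangement of $j$ lines with $h$
directions. Let $d_1,d_2$, with $d_1+d_2=j$, be the exponents of the
multiarrangement which it induces at infinity. The second Betti number of the
complexified complement is at most $b(S)$, and it is at least $d_1d_2$ by
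\cite{Yo}. By \cite{Ab} one has $|d_1-d_2|\le h-2$.

Let $P_N$ be the set dual to the given arrangement. Fix a small $\eps>0$, and
assume that $\eps N\ge N_0(k,m,\eps)$. We define subsets $P_j$ with $j$ points
by descending induction. We stop as soon as $j\le\eps N$, or some line contains
at least $j/2$ points of $P_j$, or $P_j$ satisfies \eqref{alt2}. Otherwise
$P_j$ has a point with $t(x)\ge(\frac12-\eps)j$, and we remove it. If the
process stops at $j$, then
$$b(P_N)\ge b(P_j)+\Bigl(\frac12-\eps\Bigr)\frac{N^2-j^2}{2}.$$
No line contains more than $j/2$ points of $P_j$. This is the hypothesis if
$j=N$, and otherwise it holds because the process did not stop at $j+1$.

We claim that $b(P_j)\ge j^2/4-O(\eps N^2)$ for large $N$. This is trivial if
$j\le\eps N$, and it follows from \eqref{bigline} if a line has $j/2$ points.
In the last case, $P_j$ has a subset $S$ of $j'\ge(1-\eps)j-1$ points,
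different from $O$, on at most $k$ lines through $O$. If each of these lines
has at most $j'/2$ points of $S$, apply \eqref{AY} to $S$. If not, one of them
contains $p$ points of $P_j$ with $j'/2<p\le j/2$, and \eqref{bigline} gives
$b(P_j)\ge jj'/4$. This proves the claim.

Thus $b(P_N)\ge(\frac14-o(1))N^2$, which is the bound for the regions. Let
$t_r$ be the number of vertices of multiplicity $r$. Melchior's inequality
$\sum(r-3)t_r\le-3$ (cf.\ \cite{Me}) shows that
$2\sum t_r\ge\sum(r-1)t_r=b(P_N)$, which is the bound for the vertices.
Sharpness is shown in Example \ref{polygon}.
\end{proof}

\section{Fields with many invariant lines}\label{examples}

\subsection{Three pencils and three further lines}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $r\ge2$ be even and $n=3r+1$. We identify the plane with
$\RR^3/\RR(1,1,1)$, so that the differences $x_i-x_j$ are linear functions on
it. Put
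$$g(t)=\prod_{l=1}^3\prod_{s=0}^{r-1}(t-x_l-s).$$
Let $G\in\RR[t,x_1,x_2,x_3]$ be a polynomial of total degree $n$ such that
$G(t+1)-G(t)=g(t)$. It is unique up to adding a polynomial in $x_1,x_2,x_3$.
Hence the differences $G(x_i)-G(x_j)$ do not change under a simultaneous
translation of $x_1,x_2,x_3$. So there is a polynomial field $v$ on the plane
with
$$v(x_i-x_j)=G(x_i)-G(x_j).$$
Its homogeneous part $v_n$ of degree $n$ is given by
$$v_n(x_i-x_j)=\int_{x_j}^{x_i}\prod_l(t-x_l)^r\,dt .$$
This is not zero since $r$ is even, so $v$ has degree $n$.

Since $g(x_j+s)=0$ for $0\le s<r$, one has
\begin{equation}\label{shift}
G(x_j+s)=G(x_j),\qquad s=0,1,\dots,r .
\end{equation}
Therefore the $3(2r+1)$ lines $x_i-x_j=s$, with $i<j$ and $s$ an integer,
$|s|\le r$, are invariant.

Next consider the line $x_1+x_3=2x_2$, whose points are represented by
$(a,0,-a)$. At such a point the roots of $g$ are symmetric under
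$t\mapsto r-1-t$. As $g$ has even degree, $g(r-1-t)=g(t)$. It follows that the
polynomial $G(t)+G(r-t)$ has period $1$, so it is constant in $t$. Evaluating
it at $t=a$ and $t=0$ and using \eqref{shift}, we obtain $G(a)+G(-a)=2G(0)$.
This says that the line is invariant. By symmetry there are three such lines,
and so $v$ has at least $6r+6=2n+4$ invariant lines.

It remains to check that there are only finitely many. The polynomial
$v_n(x_i-x_j)$ is divisible by $(x_i-x_j)^{2r+1}$. If $v_n$ were the product
of a form $f$ and the Euler field, then $f$, which has degree $3r$, would be
divisible by $\prod_{i<j}(x_i-x_j)^{2r}$. This is impossible, so the invariant
lines have finitely many directions. If one direction had infinitely many
invariant lines, then $v$ would be the product of a polynomial $f$ and a
constant vector. All invariant lines in the other directions would divide $f$,
and there are at least $4r+2>n$ of them. This is impossible as well.

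We have shown that $\alpha(n)\ge 2n+4$ for $n\equiv1\pmod6$, $n\ge7$.
Multiplying $v$ by the equation of a new line raises both the degree and the
number of invariant lines by one. This gives the case $n\equiv2\pmod6$.
\end{proof}

The $2n+4$ lines above have six directions. So they realize equality in Lemma
\ref{abe}, and they form an arrangement of type $(3,6)$.

\subsection{Sharpness of the constants}

\begin{exam}\label{product}
Let $f(x)=\prod_{j=1}^n(x-j)$ and $v=f(x)\partial_x+f(y)\partial_y$. There are
$2n$ vertical or horizontal invariant lines. A line $y=ax+c$ with $a\ne0$ is
invariant exactly when $f(ax+c)=af(x)$. The map $x\mapsto ax+c$ then permutes
$\{1,\dots,n\}$. So there are at most two such lines, and $y=x$ is one of them.
The invariant lines have type $(2,4)$, and hence $\alpha_{k,m}(n)\ge 2n+1$ for
$k\ge2$ and $m\ge4$.
\end{exam}

\begin{exam}\label{polygon}
Take the $s$ lines containing the sides of a regular $s$-gon, together with
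its $s$ axes of symmetry, so that $N=2s$. The centre has multiplicity $N/2$.
Any two sides meet on an axis, and no three sides are concurrent. So there are
$\binom s2$ triple points, and the only other vertices are the centre and the
$s$ midpoints of the sides. This arrangement has type $(1,3)$. It has
$N^2/8+O(N)$ vertices and $N^2/4+O(N)$ regions.
\end{exam}

\begin{rem}
Suppose that there were a sequence of real fields of degrees $n\to\infty$ with
at least $(2+\eps)n$ invariant lines. By Theorem \ref{main}, for every $m$ the
number of points lying on more than $m$ invariant lines would tend to
infinity. By Lemma \ref{abe}, every line of $\RR\PP^2$ would meet the other
invariant lines in at least $\eps n-1$ points. The arrangements of all lines
with integer coefficients of bounded size have the first property but not the
second. We do not know whether such a sequence exists.
\end{rem}

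\end{document}
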